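\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mA}{\mathcal A}
\newcommand{\vep}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\begin{frontmatter}
\title{A short existence proof for parabolic inclusions\\ in Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \'Swierczewska-Gwiazda's existence theorem for
parabolic problems in which the flux and the gradient are related by a maximal
monotone graph, with growth governed by an $N$-function depending on time and
space. The proof uses neither density of smooth functions in Musielak--Orlicz
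spaces nor an energy equality for the limit. The inclusion is verified at
Lebesgue points, with one bounded test function and weak convergence in $L^1$.
As a consequence, the log-H\"older continuity of the $N$-function and of its
conjugate can be dropped, and so can the regularity of the boundary.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\Omega\subset\R^d$ be open and bounded, let $0<T<\infty$, and write
$z=(t,x)$ for the points of $Q=(0,T)\times\Omega$. The problem is to find
$u:Q\to\R$ and $A:Q\to\R^d$ with
\begin{align}
u_t-\div A&=f &&\text{in } Q,\label{P1}\\
(\nabla u,A)&\in\mA(z) &&\text{in } Q,\label{P2}\\
u(0,\cdot)&=u_0 &&\text{in } \Omega,\label{P3}\\
u&=0 &&\text{on } (0,T)\times\partial\Omega.\label{P4}
\end{align}
The sets $\mA(z)\subset\R^d\times\R^d$ are subject, for a.a.\ $z\in Q$, to the
hypotheses of \cite{Sw}:
\begin{enumerate}
\item[(A1)] $(0,0)\in\mA(z)$.
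\item[(A2)] \emph{Monotonicity.} $(a-a')\cdot(\xi-\xi')\ge0$ whenever
$(\xi,a),(\xi',a')\in\mA(z)$.
\item[(A3)] \emph{Maximality.} If $(a-a')\cdot(\xi-\xi')\ge0$ for every
$(\xi',a')\in\mA(z)$, then $(\xi,a)\in\mA(z)$.
\item[(A4)] \emph{Growth and coercivity.} For some $0\le k\in L^1(Q)$, some
$c_*>0$ and some $N$-function $M$, every $(\xi,a)\in\mA(z)$ satisfies
\[
a\cdot\xi\ge-k(z)+c_*\big(M(z,|\xi|)+M^*(z,|a|)\big).
\]
\item[(A5)] \emph{Measurable selection.} There is a measurable
$\tilde A:Q\times\R^d\to\R^d$ with $(\xi,\tilde A(z,\xi))\in\mA(z)$ for all
$\xi$, or a measurable $\tilde\xi:Q\times\R^d\to\R^d$ with
$(\tilde\xi(z,a),a)\in\mA(z)$ for all $a$.
\end{enumerate}
Here an $N$-function is a function $M:Q\times[0,\infty)\to[0,\infty)$ such that
$M(z,s)$ is measurable in $z$, continuous and convex in $s$, vanishes exactly
at $s=0$, and satisfies $\inf_{z\in Q}M(z,s)/s\to\infty$ as $s\to\infty$. Its
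conjugate is $M^*(z,\sigma)=\sup_{s\ge0}(\sigma s-M(z,s))$. Our only further
assumption is
\begin{enumerate}
\item[(M0)] $\int_QM(z,s)\,dz<\infty$ for every $s\ge0$.
\end{enumerate}

\'Swierczewska-Gwiazda \cite[Theorem 1.1]{Sw} proved that weak solutions exist
when $\partial\Omega$ is of class $C^1$, $f\in L^\infty(Q)$,
$u_0\in L^2(\Omega)$, and her condition (M1) holds. That condition asks both $M$
and $M^*$ to satisfy (M0) and a log-H\"older estimate in $(t,x)$. The estimate
makes certain mollifiers, adapted to the boundary, uniformly bounded. This gives
modular approximation by smooth functions, then an energy equality for the
limit of approximate solutions, and finally \eqref{P2} by a nonreflexive version
of Minty's method. The scheme was used in Orlicz spaces by Elmahi and Meskine
\cite{ElMe}. For single-valued fluxes it was extended by Chlebicka, Gwiazda and
Zatorska-Goldstein \cite{CGZ}, and by Bul\'\i\v cek, Gwiazda and Skrzeczkowski
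\cite{BGS}. The latter authors need no continuity in $t$ and only a local
energy equality, but they still rely on a modular approximation theorem and on
regularity of $M$ in $x$.

We replace this whole chain by Theorem~\ref{cc}, in which neither $M$ nor $\mA$
appears. It says that, along solutions of \eqref{P1}, a pointwise lower bound on
$A\cdot\nabla u$ survives weak convergence in $L^1$. Monotonicity is a family of
such lower bounds, so \eqref{P2} follows directly from maximality.

The closest earlier work in method is that of Zhikov \cite{Zh} and of Zhikov and
Pastukhova \cite{ZP}. The idea of identifying the limit flux by a local
compensated compactness lemma, when no energy equality is available, is theirs.
Alkhutov and Zhikov \cite{AZ} obtained existence for equations of
$p(t,x)$-Laplace type with a merely measurable exponent bounded away from $1$
and $\infty$. Those papers concern power-type bounds, whereas here gradients and
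fluxes need not lie in any $L^p$ with $p>1$. To prove Theorem~\ref{cc} we
combine bounded test functions, in the manner of Boccardo and Murat \cite{BM},
with a blow-up at Lebesgue points, in the manner of Fonseca and M\"uller
\cite{FM}. In approximating the graph by Lipschitz, strongly monotone maps we
follow Bul\'\i\v cek, M\'alek and Maringov\'a \cite{BMM}.

The Musielak--Orlicz space $L_M(Q)$ consists of the measurable $\xi:Q\to\R^d$
with $\int_QM(z,\alpha|\xi|)\,dz\to0$ as $\alpha\to0_+$, and $L_{M^*}(Q)$ is
defined likewise. We need just one fact about these spaces: by convexity,
finiteness of the integral for $\alpha=1$ implies membership. We write
$C_{\rm weak}(0,T;L^2(\Omega))$ for the bounded, weakly continuous maps
$[0,T]\to L^2(\Omega)$.

\begin{definition}\label{def}
A weak solution of \eqref{P1}--\eqref{P4} is a pair $(u,A)$ with
\begin{gather*}
u\in C_{\rm weak}(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega)),\\
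\nabla u\in L_M(Q),\qquad A\in L_{M^*}(Q),
\end{gather*}
such that $(\nabla u(z),A(z))\in\mA(z)$ for a.a.\ $z\in Q$ and
\begin{equation}\label{weakform}
\int_Q(-u\varphi_t+A\cdot\nabla\varphi)\,dz
=\int_\Omega u_0\,\varphi(0,\cdot)\,dx+\int_Qf\varphi\,dz
\end{equation}
for all $\varphi\in C_c^\infty((-\infty,T)\times\Omega)$.
\end{definition}

This is the notion used in \cite{Sw}, with the boundary condition made
explicit.\footnote{In the arXiv version of \cite{Sw} the term with $u_0$ is
printed with the opposite sign. The sign in \eqref{weakform} is the one that
expresses \eqref{P3}.} The following result therefore contains
\cite[Theorem 1.1]{Sw}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be any bounded open set, and assume {\rm(A1)--(A5)} and
{\rm(M0)}. For all $f\in L^2(Q)$ and $u_0\in L^2(\Omega)$, problem
\eqref{P1}--\eqref{P4} has a weak solution.
\end{theorem}

Like the theorem of \cite{Sw}, this is an existence statement. We do not claim
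uniqueness or the energy equality.

Section~\ref{prelim} lists the classical tools and two elementary lemmas.
Section~\ref{sec-cc} contains the compensated compactness theorem, and
Section~\ref{sec-proof} the proof of Theorem~\ref{main}. Examples are given in
Section~\ref{sec-ex}. The appendix proves the lemma on selections of the graph.

\section{Preliminaries}\label{prelim}

Let $D$ be the open unit ball of $\R^d$ and $U=(-1,1)\times D$. For a function
$v$ on $Q$, a fixed $z_0=(t_0,x_0)\in Q$ and small $r>0$, put
\[
[v]_r(\tau,y)=v(t_0+r^2\tau,\,x_0+ry),\qquad(\tau,y)\in U.
\]
We use the following classical results.
\begin{enumerate}
\item[(F1)] \emph{Minty's theorem in $\R^d$} \cite{Mi}. If $\mA(z)$ satisfies
(A2), (A3) and $\vep>0$, then each $p\in\R^d$ equals $\xi+\vep a$ for exactly
one $(\xi,a)\in\mA(z)$.

\item[(F2)] \emph{The heat equation} \cite[Theorem 10.9]{Br}. For $\lambda>0$,
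$G\in L^2(0,T;H^{-1}(\Omega))$ and $u_0\in L^2(\Omega)$, the problem
$u_t-\lambda\Delta u=G$, $u(0)=u_0$, has a unique solution in
$L^2(0,T;H^1_0(\Omega))\cap C([0,T];L^2(\Omega))$. It satisfies
$\frac{d}{dt}\|u\|_2^2=2\langle u_t,u\rangle$.

\item[(F3)] \emph{The Dunford--Pettis theorem} \cite[Theorem 4.30]{Br}. On a set
of finite measure, a bounded sequence in $L^1$ is relatively weakly compact if
and only if it is uniformly integrable. With Egorov's theorem this gives: if
$h^n\weak h$ in $L^1$, and $\theta^n\to\theta$ a.e.\ with
$\sup_n\|\theta^n\|_\infty<\infty$, then $\int\theta^nh^n\to\int\theta h$.

\item[(F4)] \emph{The Aubin--Lions--Simon lemma} \cite[Corollary 4]{Si}. Let
$X\subset Y\subset Z$ be continuously embedded Banach spaces, with $X\subset Y$
compact. A bounded sequence in $L^1(0,T;X)$ whose time derivatives are bounded
in $L^1(0,T;Z)$ is relatively compact in $L^1(0,T;Y)$.

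\item[(F5)] \emph{Lebesgue's differentiation theorem.} If $v\in L^1(Q)$, then
for a.a.\ $z_0\in Q$ we have $[v]_r\to v(z_0)$ in $L^1(U)$ as $r\to0$. This is
the theorem for doubling measures \cite[Chapters 1 and 2]{He}, applied to
Lebesgue measure and the metric $\max\{|t-t'|^{1/2},|x-x'|\}$.
\end{enumerate}

Given $R>0$, there is $s_R$ with $M(z,s)\ge Rs$ for $s\ge s_R$, and hence
$0\le M^*(z,R)\le Rs_R$. By (M0), the function
$k_R=M(\cdot,R)+M^*(\cdot,R)+k/c_*$ is therefore integrable. Using
$\sigma s\le M(z,s)+M^*(z,\sigma)$ twice, and then (A4), we get
\begin{equation}\label{super}
R(|\xi|+|a|)\le c_*^{-1}\,a\cdot\xi+k_R(z)
\qquad\text{for all }(\xi,a)\in\mA(z),\ R>0.
\end{equation}

The next lemma contains all that we need from (A5). Facts of this kind are well
known, cf.\ \cite{FMT} and \cite[Appendix B]{Sw}. A proof is given in the
appendix.

\begin{lemma}\label{graph}
Assume {\rm(A1)--(A5)}.
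\begin{enumerate}
\item[(i)] There are bounded measurable functions $\eta_j,B_j:Q\to\R^d$,
$j\in\N$, such that for a.a.\ $z$ and all $\xi,a\in\R^d$
\begin{equation}\label{char}
(\xi,a)\in\mA(z)\iff(a-B_j(z))\cdot(\xi-\eta_j(z))\ge0\ \text{ for all }j.
\end{equation}
\item[(ii)] For $\vep>0$ define the Yosida approximation $a_\vep(z,p)$, using
{\rm(F1)}, as the unique $a$ with $(p-\vep a,a)\in\mA(z)$. Then $a_\vep$ is
measurable in $z$, monotone and $\vep^{-1}$-Lipschitz in $p$, and
$a_\vep(z,0)=0$.
\end{enumerate}
\end{lemma}

We also recall the usual parabolic form of Poincar\'e's inequality.

\begin{lemma}\label{poincare}
Let $w,\nabla w,F,q$ be integrable on $U$, and let $w_\tau=\div F+q$ in
$\mathcal D'(U)$. Then, for some $c\in\R$,
\[
\|w-c\|_{L^1(U)}\le C(d)\big(\|\nabla w\|_{L^1(U)}+\|F\|_{L^1(U)}
+\|q\|_{L^1(U)}\big).
\]
\end{lemma}

\begin{proof}
Fix $\rho\in C_c^\infty(D)$ with $\int\rho=1$, and let
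$m(\tau)=\int_Dw(\tau,y)\rho(y)\,dy$. Poincar\'e's inequality in $D$ gives
$\|w-m\|_{L^1(U)}\le C\|\nabla w\|_{L^1(U)}$. By the equation,
$m'=\int_D(q\rho-F\cdot\nabla\rho)\,dy$. So $m$ differs from its mean value $c$
by at most $C(\|F\|_{L^1(U)}+\|q\|_{L^1(U)})$ a.e.
\end{proof}

\section{Compensated compactness theorem}\label{sec-cc}

\begin{theorem}\label{cc}
Let $u^n\in L^2(0,T;H^1(\Omega))$, $A^n\in L^2(Q;\R^d)$ and $f\in L^2(Q)$
satisfy $u^n_t-\div A^n=f$ in $\mathcal D'(Q)$. Suppose that $u^n\to u$ in
$L^1(Q)$ and
\[
\nabla u^n\weak\nabla u,\qquad A^n\weak A,\qquad g^n\weak g
\qquad\text{weakly in }L^1(Q).
\]
If $g^n\le A^n\cdot\nabla u^n$ a.e.\ for every $n$, then
$g\le A\cdot\nabla u$ a.e.
\end{theorem}

\begin{proof}
Passing to a subsequence, we may assume that $u^n\to u$ a.e. Fix a point $z_0$
at which (F5) holds for $\nabla u$, $A$, $g$ and $f$. Write
$\xi_0=\nabla u(z_0)$, $A_0=A(z_0)$ and $h_0=g(z_0)-A_0\cdot\xi_0$. We must show
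that $h_0\le0$. By hypothesis,
\begin{equation}\label{hn}
\begin{split}
h^n&:=g^n-A^n\cdot\xi_0-A_0\cdot\nabla u^n+A_0\cdot\xi_0\\
&\le(A^n-A_0)\cdot(\nabla u^n-\xi_0).
\end{split}
\end{equation}
The functions $h^n$ have a weak limit $h$ in $L^1(Q)$, and $[h]_r\to h_0$ in
$L^1(U)$ by the choice of $z_0$.

\emph{Rescaling.} On $U$ define
\[
w_r=r^{-1}[u]_r-\xi_0\cdot y-c_r,\qquad F_r=[A]_r-A_0,
\]
with constants $c_r$ to be chosen. The linear equation passes to the limit, so
$u_t-\div A=f$, and therefore
\begin{equation}\label{scaled}
\nabla w_r=[\nabla u]_r-\xi_0,\qquad \partial_\tau w_r=\div F_r+r[f]_r .
\end{equation}
As $r\to0$, the functions $\nabla w_r$, $F_r$ and $r[f]_r$ tend to zero in
$L^1(U)$. By Lemma~\ref{poincare} we can choose $c_r$ so that also
$w_r\to0$ in $L^1(U)$. Define $w^n_r$ and $F^n_r$ from $u^n$ and $A^n$ by the
same formulas, with the same $\xi_0,A_0,c_r$. They satisfy the analogue of
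\eqref{scaled}.

\emph{Testing.} Let $\beta=\tanh$ and $\Theta=\ln\cosh$. Then $\Theta'=\beta$ and
\[
|\beta|\le1,\qquad 0<\beta'\le1,\qquad |\Theta(s)|\le|s|,\qquad
|\beta'(s)-1|\le|s|.
\]
Fix $0\le\phi\in C_c^\infty(U)$ with $\int_U\phi=1$, and test the equation for
$w^n_r$ with $\phi\,\beta(w^n_r)$. Together with \eqref{hn} this gives
\begin{equation}\label{tested}
\begin{split}
\int_U\phi\,\beta'(w^n_r)\,[h^n]_r
&\le\int_U\phi\,\beta'(w^n_r)\,F^n_r\cdot\nabla w^n_r\\
&=\int_U\Theta(w^n_r)\,\phi_\tau
+\int_U\beta(w^n_r)\big(r[f]_r\,\phi-F^n_r\cdot\nabla\phi\big).
\end{split}
\end{equation}
To justify the equality, mollify the equation in $(\tau,y)$, apply the chain
rule, and remove the mollification. The last step is legitimate because
$w^n_r$, $\nabla w^n_r$, $F^n_r$ and $[f]_r$ belong to $L^2(U)$.

\emph{Passing to the limit.} Keep $r$ fixed and let $n\to\infty$. Then
$w^n_r\to w_r$ in $L^1(U)$ and a.e., while $[h^n]_r\weak[h]_r$ and
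$F^n_r\weak F_r$ in $L^1(U)$. Since $\Theta$ is Lipschitz and $\beta,\beta'$ are
bounded and continuous, (F3) lets us pass to the limit in the first and last
members of \eqref{tested}. Estimating the limit of the last member, we find
\[
\int_U\phi\,\beta'(w_r)\,[h]_r
\le C(\phi)\big(\|w_r\|_{L^1(U)}+\|r[f]_r\|_{L^1(U)}+\|F_r\|_{L^1(U)}\big).
\]
Now let $r\to0$. The right-hand side tends to $0$. The left-hand side tends to
$h_0$, because $|\beta'(w_r)[h]_r-h_0|\le|[h]_r-h_0|+|h_0|\,|w_r|$. Hence
$h_0\le0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\emph{Step 1: approximate solutions.} Let $n\in\N$, $\vep=1/n$ and
$b(z,p)=a_\vep(z,p)+\vep p$. We solve
\begin{equation}\label{approx}
u^n_t-\div A^n=f,\qquad A^n=b(z,\nabla u^n),\qquad u^n(0)=u_0
\end{equation}
by Zarantonello's contraction argument \cite{Za}. By Lemma~\ref{graph}(ii),
$b(z,\cdot)$ vanishes at $0$, is Lipschitz with constant $L=\vep+\vep^{-1}$, and
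satisfies $(b(z,p)-b(z,p'))\cdot(p-p')\ge\vep|p-p'|^2$. Put $\lambda=L^2/\vep$.
Expanding the square shows that $p\mapsto b(z,p)-\lambda p$ is Lipschitz with
constant $\kappa=(\lambda^2-L^2)^{1/2}<\lambda$. Given
$v\in L^2(0,T;H^1_0(\Omega))$, let $w=Sv$ be the solution from (F2) of
\[
w_t-\lambda\Delta w=f+\div\big(b(z,\nabla v)-\lambda\nabla v\big),
\qquad w(0)=u_0.
\]
Testing the difference of two such equations with $Sv-Sv'$ gives
\[
\lambda\|\nabla(Sv-Sv')\|_{L^2(Q)}\le\kappa\|\nabla(v-v')\|_{L^2(Q)}.
\]
Thus $S$ has a fixed point $u^n$, which solves \eqref{approx} and lies in the
class described in (F2).

\medskip
\emph{Step 2: estimates.} Set $a^n=a_\vep(z,\nabla u^n)$ and
$\xi^n=\nabla u^n-\vep a^n$. Then $(\xi^n,a^n)\in\mA(z)$ a.e., so
$a^n\cdot\xi^n\ge0$ by (A1) and (A2). Since $A^n=a^n+\vep\nabla u^n$, we have
\begin{equation}\label{product}
A^n\cdot\nabla u^n=a^n\cdot\xi^n+\vep|a^n|^2+\vep|\nabla u^n|^2 .
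\end{equation}
Testing \eqref{approx} with $u^n$ and using Gronwall's lemma, we obtain
\begin{equation}\label{energy}
\sup_{t\in[0,T]}\|u^n(t)\|_2^2
+\int_Q\big(a^n\cdot\xi^n+\vep|a^n|^2+\vep|\nabla u^n|^2\big)\,dz\le C,
\end{equation}
with $C$ independent of $n$. In particular, $\nabla u^n-\xi^n=\vep a^n$ and
$A^n-a^n=\vep\nabla u^n$ tend to zero in $L^2(Q)$. By \eqref{super},
\[
\int_E(|\xi^n|+|a^n|)\,dz\le\frac{C}{c_*R}+\frac1R\int_Ek_R\,dz
\]
for all measurable $E\subset Q$ and all $R>0$. Hence $\xi^n$ and $a^n$ are
bounded in $L^1(Q)$ and uniformly integrable.

\medskip
\emph{Step 3: the limit.} By Step 2, $u^n$ is bounded in
$L^1(0,T;W^{1,1}_0(\Omega))$, and $u^n_t=\div A^n+f$ is bounded in
$L^1(0,T;H^{-m}(\Omega))$ for an integer $m>1+d/2$. The embedding
$W^{1,1}_0(\Omega)\subset L^1(\Omega)$ is compact for every bounded open
$\Omega$. By (F3) and (F4), along a subsequence,
\begin{equation}\label{conv}
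u^n\to u,\qquad \xi^n,\nabla u^n\weak\nabla u,\qquad a^n,A^n\weak A
\qquad\text{in }L^1(Q).
\end{equation}
The identity \eqref{weakform} holds for $(u^n,A^n)$, and hence for $(u,A)$.

The pairs $(v,\nabla v)$ with $v\in L^1(0,T;W^{1,1}_0(\Omega))$ form a closed,
hence weakly closed, subspace of $L^1(Q;\R^{1+d})$. So
$u\in L^1(0,T;W^{1,1}_0(\Omega))$. The functional
\[
(\xi,a)\mapsto\int_Q\big(M(z,|\xi|)+M^*(z,|a|)\big)\,dz
\]
is convex and, by Fatou's lemma, lower semicontinuous on $L^1$. It is therefore
weakly lower semicontinuous. By (A4) and \eqref{energy} it is bounded along
$(\xi^n,a^n)$, so $\nabla u\in L_M(Q)$ and $A\in L_{M^*}(Q)$.

For all $t\in[0,T]$ and $\psi\in C_c^\infty(\Omega)$, \eqref{approx} and
\eqref{conv} give
\[
\lim_{n\to\infty}\int_\Omega u^n(t)\psi\,dx
=\int_\Omega u_0\psi\,dx+\int_{(0,t)\times\Omega}(f\psi-A\cdot\nabla\psi)\,dz,
\]
and the right-hand side is continuous in $t$. By \eqref{energy} and the density
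of $C_c^\infty(\Omega)$ in $L^2(\Omega)$, the sequence $u^n(t)$ converges weakly
in $L^2(\Omega)$ for every $t$, to a limit that is bounded and weakly continuous
in $t$. By \eqref{conv} this limit equals $u(t)$ for a.a.\ $t$. Thus
$u\in C_{\rm weak}(0,T;L^2(\Omega))$ and $u(0)=u_0$.

\medskip
\emph{Step 4: the inclusion.} Take $\eta_j,B_j$ from Lemma~\ref{graph}(i) and
fix $j$. Since $(\xi^n,a^n)\in\mA(z)$, \eqref{char} and \eqref{product} give
\[
g^n:=a^n\cdot\eta_j+B_j\cdot\xi^n-B_j\cdot\eta_j
\le a^n\cdot\xi^n\le A^n\cdot\nabla u^n .
\]
The functions $\eta_j$ and $B_j$ are bounded, so
$g^n\weak A\cdot\eta_j+B_j\cdot\nabla u-B_j\cdot\eta_j$ in $L^1(Q)$.
Theorem~\ref{cc} yields
\[
(A-B_j)\cdot(\nabla u-\eta_j)\ge0\qquad\text{a.e.\ in }Q.
\]
There are only countably many $j$, so \eqref{char} shows that
$(\nabla u(z),A(z))\in\mA(z)$ for a.a.\ $z\in Q$. \qed

\section{Examples}\label{sec-ex}

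Let $M$ be any $N$-function satisfying (M0), and let $\mA(z)$ be the graph of
the subdifferential of $\xi\mapsto M(z,|\xi|)$. This graph is maximal monotone
and contains the origin. On it $a\cdot\xi=M(z,|\xi|)+M^*(z,|a|)$, which gives
(A4). A measurable selection is $\partial_s^+M(z,|\xi|)\,\xi/|\xi|$, taken to be
zero at $\xi=0$. Theorem~\ref{main} thus applies to
\[
M(z,s)=s^{p(z)}\ln(1+s)\qquad\text{and}\qquad M(z,s)=e^{p(z)s}-1
\]
for every bounded measurable $p\ge1$. These functions appear in \cite{Sw} with
a log-H\"older continuous $p$. The second graph is multi-valued at $\xi=0$. The
theorem also applies to the double phase function $M(z,s)=s^p+\mu(z)s^q$, for
arbitrary $1<p\le q<\infty$ and $0\le\mu\in L^1(Q)$.

\appendix
\section{Selections of the multi-valued term}

\begin{proof}[Proof of Lemma \ref{graph}]
(i) Conditions (A1)--(A3), inequality \eqref{super} and the assertion are
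symmetric in $\xi$ and $a$, so we may assume the first alternative in (A5). By
Fubini's theorem, $\tilde A(\cdot,\eta)$ is measurable for a.a.\ $\eta\in\R^d$.
Choose a dense sequence $(\eta_j)$ of such points and put
$B_j=\tilde A(\cdot,\eta_j)$. The implication ``$\Rightarrow$'' in \eqref{char}
follows from (A2).

Conversely, let $(\xi,a)$ satisfy the inequalities in \eqref{char}, and let
$(\xi',a')\in\mA(z)$. Choose indices along which $\eta_j\to(\xi+\xi')/2$. Along
them $|\eta_j|\le K$ for some $K$, and \eqref{super} with $R=1+K/c_*$ gives
$|B_j(z)|\le k_R(z)<\infty$. So we may assume that $B_j(z)\to B$. Both $(\xi,a)$
and $(\xi',a')$ satisfy the inequalities in \eqref{char}, and in the limit
\[
(a-B)\cdot(\xi-\xi')\ge0,\qquad(a'-B)\cdot(\xi'-\xi)\ge0 .
\]
The sum is $(a-a')\cdot(\xi-\xi')\ge0$. Hence $(\xi,a)\in\mA(z)$ by (A3).

To obtain bounded functions, replace the sequence by the countable family
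$\mathbf 1_{\{|B_j|\le l\}}\,(\eta_j,B_j)$, $j,l\in\N$. At each $z$ this keeps
all the old values and adds at most $(0,0)$, which lies in $\mA(z)$. So
\eqref{char} remains true.

(ii) By (A1), $a_\vep(z,0)=0$. For $a=a_\vep(z,p)$ and $a'=a_\vep(z,p')$,
condition (A2) reads $(a-a')\cdot(p-p')\ge\vep|a-a'|^2$. This gives
monotonicity and the Lipschitz bound. For fixed $p$, the function
\[
G(z,a)=\sum_{j}2^{-j}\min\Big\{1,
\big((a-B_j(z))\cdot(p-\vep a-\eta_j(z))\big)^-\Big\},
\]
where $s^-=\max\{-s,0\}$, is measurable in $z$ and continuous in $a$. By
\eqref{char} it vanishes exactly at $a=a_\vep(z,p)$. Hence, for nonempty compact
$E\subset\R^d$,
\[
\{z: a_\vep(z,p)\in E\}=\Big\{z:\inf_{a\in E}G(z,a)=0\Big\}
\]
up to a null set. The infimum can be taken over a countable dense subset of
$E$, so this set is measurable. Thus $a_\vep(\cdot,p)$ is measurable.
\end{proof}

\end{document}
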